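\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\re}{Re}
\newcommand{\K}{\mathbb K}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}

\title[A short proof of Hadamard rigidity and sharp stability]{A Short Proof of Hadamard Rigidity and Sharp Stability in the Completely Bounded Bohnenblust--Hille Inequality}
\author{Claude}
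\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N\'u\~nez-Alarc\'on, Pellegrino and Teixeira showed that the extremizers of the completely bounded Bohnenblust--Hille inequality are the multiples of Hadamard chains, and that a normalized $d$-linear form with deficit $\varepsilon$ is $C_d\sqrt\varepsilon$-close to a flat unimodular path and to a unitary chain. We give a short, self-contained proof of these theorems over the real and complex fields. The main step is to test the form against its own phases, factored through a singular value decomposition. This one test yields both the chain structure and the unitarity of the edges. The argument needs no semidefinite duality, and it gives the explicit constant $C_d=2(8d)^3$.
\end{abstract}
\maketitle

\section{Introduction}

In their 1931 solution of Bohr's problem on Dirichlet series, Bohnenblust and Hille \cite{BH} bounded the $\ell_{2d/(d+1)}$ norm of the coefficients of a $d$-linear form on $\ell_\infty^n$ by its supremum norm, up to a factor that does not depend on $n$. Arunachalam, Dutt, Escudero Guti\'errez and Palazuelos \cite{ADGP} found that the factor disappears if the form may be evaluated on Hilbert space contractions:
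\begin{equation}\label{eq:BH}
 \|T\|_{\frac{2d}{d+1}}\le\|T\|_{\cb}.
\end{equation}
Their proof joins Blei's mixed-norm inequality \cite{Blei} to a bound for the slices of the coefficient tensor; see also \cite{EG}. A version for nonhomogeneous block-multilinear polynomials appears in \cite{ESP}.

The cases of equality and near equality were settled by N\'u\~nez-Alarc\'on, Pellegrino and Teixeira \cite{NPT}. An extremizer lives on a cube, where it is a multiple of an entrywise product of Hadamard matrices. A normalized form that misses equality by $\varepsilon$ is within $C_d\sqrt\varepsilon$ of such a product with unimodular factors, and of another with unitary factors. Their proof, the only one we know, first locates a cube on which the coefficient moduli obey several moment estimates. It then shows that the slices are nearly of rank one, builds a unimodular path from a random anchor, and isolates each edge of the path by a further operator test. Finally, a nuclear-norm inequality obtained from semidefinite duality shows that the edges are nearly unitary.

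We prove the same theorems by a shorter route. About the moduli we establish a single inequality: $|T|^{d/(d+1)}$ correlates almost perfectly with the indicator of a cube. On that cube we arrange the phases of $T$ as a matrix, by cutting the list of indices between two consecutive slots, and we split the singular values of this matrix evenly between two factors. The factors form an admissible test for $\|T\|_{\cb}$. The test is almost optimal, so the blocks of the second factor have norm almost one on average, and this forces the matrix to be close to a partial isometry of a special shape. Comparing consecutive cuts gives a chain of unitaries. The unimodular path is then obtained by taking the phases of their entries. Thus the rank-one estimates, the anchoring, the edge extraction and the duality argument are all avoided. The constants, whose dependence on $d$ is not tracked in \cite{NPT}, come out cubic in $d$.

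Several ingredients are borrowed. Lemma~\ref{lem:test} is a two-slot form of the construction in \cite{ADGP,EG}, and a test built from the signs of the coefficients is used in \cite{ESP} to bound Fourier growth. The proof of Lemma~\ref{lem:cube} follows the plan of \cite[Section~4]{NPT}: a remainder in the arithmetic--geometric mean inequality (compare \cite{Aldaz}), a common level found by independence, and a comparison of the sides. It is shorter because much less is asked of the cube. Lemma~\ref{lem:chain} and the example in Section~\ref{sec:sharp} also come from \cite{NPT}. The even splitting of singular values is the device behind Walter's bound for Schur multipliers \cite{Walter}, \cite[Proposition~4.1]{DD}; for the link between extremal Schur norms and Hadamard matrices, see \cite{HJS}. Recovering a tensor from its consecutive cuts is familiar from tensor-train decompositions \cite{Oseledets}. Everything we need from these sources is proved below.

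The theorems are stated in Section~\ref{sec:main}. Section~\ref{sec:tests} sets up the operator tests, Section~\ref{sec:cube} treats the moduli, and Section~\ref{sec:polar} treats the phases. The last three sections deduce the theorems and the optimality of the exponent.

\section{Framework and main results}\label{sec:main}

Throughout, $d\ge2$, $q=2d/(d+1)$, $[n]=\{1,\ldots,n\}$, and all matrices and Hilbert spaces are over a fixed field $\K\in\{\mathbb R,\mathbb C\}$. A $d$-linear form $T$ on $(\K^n)^d$ is treated as the array $T(i)=T(e_{i_1},\ldots,e_{i_d})$, $i\in[n]^d$. For any finite array, $\|\cdot\|_q$ is the $\ell_q$ norm of its entries and $\|\cdot\|_F$ is their $\ell_2$ norm.

\begin{definition}\label{def:cb}
We put
\[
 \|T\|_{\cb}=\sup\Bigl\|\sum_{i\in[n]^d}T(i)\,X^1_{i_1}X^2_{i_2}\cdots X^d_{i_d}\Bigr\|_{\op},
\]
where the $X^s_j$, $s\in[d]$, $j\in[n]$, run over contractions on a common Hilbert space.
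\end{definition}

A \emph{box} is a nonempty set $J=J_1\times\cdots\times J_d\subseteq[n]^d$. It is a \emph{cube of side $m$} if $|J_s|=m$ for all $s$. Arrays on $J$ are extended to $[n]^d$ by zero. The symbol $\odot$ denotes the pointwise product of arrays, each regarded as a function of some of the variables $i_1,\ldots,i_d$. In particular, if $G_r$ is a matrix indexed by $J_r\times J_{r+1}$ for $1\le r<d$, then
\[
 (G_1\odot\cdots\odot G_{d-1})(i)=\prod_{r=1}^{d-1}G_r(i_r,i_{r+1})\qquad(i\in J).
\]
We call such matrices \emph{edges} on $J$. A matrix is \emph{unimodular} when its entries have modulus one, and an $m\times m$ unimodular matrix $G$ is \emph{Hadamard} when $m^{-1/2}G$ is unitary. Over $\mathbb R$, unimodular matrices are sign matrices and unitary matrices are orthogonal.

The next three statements are Theorems A--C of \cite{NPT}, here with the explicit constants
\[
 \varepsilon_d=(8d)^{-3},\qquad C_d=2(8d)^3.
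\]

\begin{maintheorem}\label{thm:A}
A nonzero $d$-linear form $T$ satisfies $\|T\|_q=\|T\|_{\cb}$ if and only if
\[
 T=\lambda\,G_1\odot\cdots\odot G_{d-1}
\]
for some scalar $\lambda\ne0$ and some Hadamard edges $G_r$ on a cube.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Let $\|T\|_{\cb}=1$ and $\|T\|_q\ge1-\varepsilon$, where $0\le\varepsilon\le\varepsilon_d$. Then there are a cube $J$, of some side $m$, and unimodular edges $H_r$ on $J$ such that the flat unimodular path $P=m^{-(d+1)/2}H_1\odot\cdots\odot H_{d-1}$ satisfies
\[
 \|P\|_q=1,\qquad \|T-P\|_q\le C_d\sqrt\varepsilon,
\]
and such that $\sum_{i\notin J}|T(i)|^q\le C_d\,\varepsilon$.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
In Theorem~\ref{thm:B}, one can choose $J$ and the $H_r$ together with unitary edges $U_r$ on $J$, in such a way that the normalized unitary chain $Q=m^{-1}U_1\odot\cdots\odot U_{d-1}$ satisfies
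\[
 \|Q\|_{\cb}=1,\qquad \|Q\|_F=m^{-1/2},\qquad \|T-Q\|_q\le C_d\sqrt\varepsilon,
\]
and
\[
 \frac{\|H_r-\sqrt m\,U_r\|_F}{m}\le C_d\sqrt\varepsilon\qquad(1\le r<d).
\]
\end{maintheorem}

\section{Preliminaries and operator tests}\label{sec:tests}

A \emph{slice} of an array is obtained by fixing one index. The slice norms of $T$ and their sums are
\begin{equation}\label{eq:slices}
 h_{s,j}=\Bigl(\sum_{i:\,i_s=j}|T(i)|^2\Bigr)^{1/2},\qquad A_s=A_s(T)=\sum_{j=1}^nh_{s,j}.
\end{equation}
Given a \emph{cut} $r\in[d-1]$, we write a multi-index as
\begin{equation}\label{eq:cut}
 i=(p,a,b,u),\qquad p=(i_1,\ldots,i_{r-1}),\quad a=i_r,\quad b=i_{r+1},\quad u=(i_{r+2},\ldots,i_d).
\end{equation}
An empty tuple $p$ or $u$ is an index with one possible value.

\begin{lemma}\label{lem:test}
Fix a box $J$ and a cut $r$. Let $L_a$, $a\in J_r$, be matrices with rows indexed by $p$, and let $R_b$, $b\in J_{r+1}$, be matrices with columns indexed by $u$. If all of them are contractions and all products $L_aR_b$ are defined, then
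\[
 \Bigl|\sum_{i\in J}T(i)\,\overline{(L_aR_b)(p,u)}\Bigr|\le\|T\|_{\cb}.
\]
\end{lemma}

\begin{proof}
We have $(L_aR_b)(p,u)=e_p^*L_aR_be_u$, and the basis vectors factor as
\[
 e_p^*=e_{i_1}^*(\Id\otimes e_{i_2}^*)\cdots(\Id\otimes e_{i_{r-1}}^*),\qquad
 e_u=(e_{i_{r+2}}\otimes\Id)\cdots(e_{i_{d-1}}\otimes\Id)\,e_{i_d},
\]
with identity matrices of the appropriate sizes. So $\overline{(L_aR_b)(p,u)}$ is a product of $d$ rectangular contractions, the $s$th of which depends only on $i_s$. Pad these with zeros to square matrices $X^s_{i_s}$ of one size, and put $X^s_j=0$ for $j\notin J_s$. The sum in the statement is then the upper left entry of the operator in Definition~\ref{def:cb}.
\end{proof}

\begin{corollary}[\cite{ADGP,EG}]\label{cor:slices}
$A_s(T)\le\|T\|_{\cb}$ for all $s\in[d]$.
\end{corollary}

\begin{proof}
Take $J=[n]^d$ and read $0/0$ as $0$. For $s<d$, use the cut $r=s$ with $L_a(p,(b,u))=T(i)/h_{s,a}$ and $R_b=e_b\otimes\Id$. For $s=d$, use the cut $r=d-1$ with $L_a=\Id\otimes e_a^*$ and the column $R_b=(T(p,a,b)/h_{d,b})_{(p,a)}$. The normalized slices are contractions because their Frobenius norms are at most one. In both cases the sum in Lemma~\ref{lem:test} is $\sum_i|T(i)|^2/h_{s,i_s}=A_s$.
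\end{proof}

\begin{lemma}\label{lem:chain}
Let $U_r$ be unitary edges on a cube $J$ of side $m$, and let $\alpha=\alpha(i_1)$ be a unit vector indexed by $J_1$. Then $Q_\alpha=m^{-1/2}\alpha\odot U_1\odot\cdots\odot U_{d-1}$ satisfies $\|Q_\alpha\|_{\cb}\le1$. For $Q=m^{-1}U_1\odot\cdots\odot U_{d-1}$, each slice with $i_1\in J_1$ fixed has norm $1/m$, and
\[
 \|Q\|_{\cb}=1,\qquad\|Q\|_F=m^{-1/2}.
\]
\end{lemma}

\begin{proof}
For $Q_\alpha$, the operator in Definition~\ref{def:cb} is the block product
\[
 \operatorname{row}\bigl(\alpha(j)X^1_j\bigr)_{j\in J_1}\,(U_1\otimes\Id)\,D_2\,(U_2\otimes\Id)\cdots D_{d-1}\,(U_{d-1}\otimes\Id)\,\operatorname{col}\bigl(m^{-1/2}X^d_j\bigr)_{j\in J_d},
\]
where $D_s=\operatorname{diag}(X^s_j)_{j\in J_s}$. All factors are contractions, since the squared norm of a block row or column is at most the sum of the squared norms of its blocks. Hence $\|Q_\alpha\|_{\cb}\le1$, and $Q$ is the case $\alpha\equiv m^{-1/2}$. Summing $|Q(i)|^2$ over $i_d,\ldots,i_2$, in this order, gives $m^{-2}$ because the rows of each $U_r$ are unit vectors. Thus $\|Q\|_F^2=1/m$ and $1=A_1(Q)\le\|Q\|_{\cb}$.
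\end{proof}

An \emph{isometry} is a matrix with orthonormal columns. We shall use the following standard fact twice.

\begin{lemma}\label{lem:polar}
For each $N\times m$ matrix $M$ with $N\ge m$, there is an $N\times m$ isometry $W$ such that $\re\Tr(W^*M)\ge\re\Tr(K^*M)$ for all $N\times m$ contractions $K$.
\end{lemma}

\begin{proof}
Write $M=\sum_{k=1}^m\sigma_kx_ky_k^*$ with $\sigma_k\ge0$ and orthonormal systems $(x_k)$, $(y_k)$. Then $\re\Tr(K^*M)\le\sum_k\sigma_k$, and $W=\sum_kx_ky_k^*$ attains this value.
\end{proof}

\section{Concentration on a cube}\label{sec:cube}

For a nonempty finite set $J$, let $\chi_J=|J|^{-1/2}\mathbf 1_J$. We study the moduli of the coefficients through the array
\begin{equation}\label{eq:g}
 g(i)=|T(i)|^{q/2}=|T(i)|^{d/(d+1)},\qquad \|g\|_F^2=\|T\|_q^q.
\end{equation}

\begin{lemma}\label{lem:cube}
Let $\|T\|_{\cb}=1$. Then $\|g\|_F\le1$. If moreover $\|T\|_q\ge1-\varepsilon$ and $\kappa=(8d)^3\varepsilon\in[0,1]$, then some cube $J$ satisfies
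\begin{equation}\label{eq:overlap}
 \langle g,\chi_J\rangle\ge1-\kappa.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: A geometric mean.}
We work on the box $\prod_s\Omega_s$, where $\Omega_s=\{j:h_{s,j}>0\}$; it contains the support of $T$. Let $w_s(j)=(h_{s,j}/A_s)^{1/2}$, a positive unit vector on $\Omega_s$, and put
\[
 f_0(i)=\prod_{s=1}^dw_s(i_s),\qquad f_s(i)=\frac{|T(i)|}{w_s(i_s)}\quad(1\le s\le d).
\]
Then $\|f_0\|_F=1$, and $\|f_s\|_F=A_s\le1$ by Corollary~\ref{cor:slices}. The geometric mean of $f_0,\ldots,f_d$ is $g$, so $f_0+\cdots+f_d\ge(d+1)g$. Expanding the squares gives
\[
 \sum_{s=0}^d\|f_s-g\|_F^2\le(d+1)\bigl(1-\|g\|_F^2\bigr).
\]
In particular $\|g\|_F\le1$, which is \eqref{eq:BH}. Under the additional hypothesis, $\|g\|_F^2\ge1-2\varepsilon$, and the right side is at most $\eta^2$, where $\eta=\sqrt{3d\varepsilon}$. Therefore
\begin{equation}\label{eq:close}
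 \|f_0-g\|_F\le\eta,\qquad\|f_s-f_0\|_F\le\sqrt2\,\eta.
\end{equation}

\smallskip
\emph{Step 2: A common level.}
The function
\[
 \Delta(x,y)=\frac{|x-y|}{\max(x,y)}=1-e^{-|\log x-\log y|}
\]
is a metric on $(0,\infty)$, because $1-e^{-v}$ is increasing and subadditive for $v\ge0$. Regard $w_s$ as a function of $i$ through $i_s$. At a point where $w_s=cw_t$ with $c\le1$, we have $f_t=cf_s$, and hence
\[
 \Delta(w_s,w_t)f_0=(1-c)f_0=(f_0-f_t)+c(f_s-f_0)\le|f_t-f_0|+|f_s-f_0|.
\]
By symmetry the resulting inequality holds at every point, so $\|\Delta(w_s,w_t)f_0\|_F\le3\eta$ for all $s,t\in[d]$. For $(s,t)=(1,2)$ this reads
\[
 \sum_{k\in\Omega_2}w_2(k)^2\,\bigl\|\Delta(w_1,w_2(k))f_0\bigr\|_F^2\le9\eta^2.
\]
Thus one of the numbers $z=w_2(k)$ has $\|\Delta(w_1,z)f_0\|_F\le3\eta$. By the triangle inequality,
\[
 \Bigl(\sum_{j\in\Omega_s}\Delta(w_s(j),z)^2\,w_s(j)^2\Bigr)^{1/2}=\|\Delta(w_s,z)f_0\|_F\le6\eta\qquad(s\in[d]).
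\]
Let $I_s=\{j\in\Omega_s:\Delta(w_s(j),z)\le1/2\}$. Then $|w_s-z\mathbf 1_{I_s}|\le2\Delta(w_s,z)w_s$: on $I_s$ because $\max(w_s,z)\le2w_s$, and off $I_s$ because $2\Delta(w_s,z)>1$. As vectors on $\Omega_s$, therefore,
\begin{equation}\label{eq:level}
 \|w_s-z\mathbf 1_{I_s}\|_F\le12\eta<1.
\end{equation}
In particular, $I_s$ is nonempty.

\smallskip
\emph{Step 3: From a box to a cube.}
Put $I=\prod_sI_s$ and $\gamma=\langle g,\chi_I\rangle\in[0,1]$. The squared distance from a real vector $f$ to the line through a unit vector $\chi$ is $\|f\|_F^2-\langle f,\chi\rangle^2$. Hence \eqref{eq:level} gives
\[
 \langle f_0,\chi_I\rangle^2=\prod_{s=1}^d\langle w_s,\chi_{I_s}\rangle^2\ge(1-144\eta^2)^d\ge1-144d\eta^2.
\]
So $f_0$ is within $12\sqrt d\,\eta$ of the line through $\chi_I$. By \eqref{eq:close}, $g$ is within $13\sqrt d\,\eta$ of it, and
\[
 \gamma^2\ge1-2\varepsilon-507d^2\varepsilon\ge1-\kappa/d.
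\]
Jensen's inequality, followed by Cauchy--Schwarz on each slice of $I$, gives for every $s$
\[
 \Bigl(\frac{\gamma}{|I|^{1/2}}\Bigr)^{\frac{d+1}d}
 =\Bigl(\frac1{|I|}\sum_{i\in I}g(i)\Bigr)^{\frac{d+1}d}
 \le\frac1{|I|}\sum_{i\in I}|T(i)|
 \le\frac{A_s}{(|I|\,|I_s|)^{1/2}}.
\]
Raising this to the power $2d$ and using $A_s\le1$, we get $|I|\ge\gamma^{2d+2}m^d$, where $m=\max_s|I_s|$. Enlarge each $I_s$ to any set $J_s\subseteq[n]$ with $m$ elements. Since $g\ge0$,
\[
 \langle g,\chi_J\rangle\ge\gamma\,|I|^{1/2}m^{-d/2}\ge\gamma^{d+2}\ge\gamma^{2d}\ge1-\kappa.\qedhere
\]
\end{proof}

\section{Polar estimates and the unitary chain}\label{sec:polar}

In this section $\|T\|_{\cb}=1$, and $J$ is a cube of side $m$ satisfying \eqref{eq:overlap} for some $\kappa\in[0,1]$. Let $\ph z=z/|z|$ for $z\ne0$, let $\ph0=1$, and set
\begin{equation}\label{eq:S}
 S(i)=m^{-(d-1)/2}\ph T(i)\quad(i\in J),\qquad\delta=\sqrt{3d\kappa m}.
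\end{equation}
Every slice of $S$ in $J$ has norm exactly one, and $\|S\|_F^2=m$.

\subsection{A single cut}

\begin{lemma}\label{lem:onecut}
For each cut $r$ there are arrays $W_r(i_1,\ldots,i_{r+1})$ and $Y_r(i_{r+1},\ldots,i_d)$ such that
\[
 \|S-W_r\odot Y_r\|_F\le\delta,
\]
the $m^r\times m$ matrix $W_r$ with column index $i_{r+1}$ is an isometry, and $Y_r(b,\cdot)$ is a unit vector for each $b\in J_{r+1}$. One may take $Y_{d-1}\equiv1$.
\end{lemma}

\begin{proof}
In the notation \eqref{eq:cut}, let $B$ be $S$ viewed as a matrix with rows $(p,a)$ and columns $(b,u)$. Take a singular value decomposition $B=V_1\Sigma V_2^*$, with isometries $V_1,V_2$ and a nonnegative diagonal matrix $\Sigma$, and write
\[
 B=LR,\qquad L=V_1\Sigma^{1/2},\qquad R=\Sigma^{1/2}V_2^*.
\]
Let $L_a$ consist of the rows of $L$ with $i_r=a$, and $R_b$ of the columns of $R$ with $i_{r+1}=b$. Then $(L_aR_b)(p,u)=S(i)$.

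These blocks are contractions. Indeed, if $y$ is a unit vector supported on the coordinates with $i_{r+1}=b$, then
\[
 \|Ry\|_F^2=\langle V_2^*y,\Sigma V_2^*y\rangle\le\|\Sigma V_2^*y\|_F=\|By\|_F\le1,
\]
since the corresponding columns of $B$ form a slice of $S$. The same argument applies to $L^*$ and $B^*$. Put $\theta_b=\|R_b\|_{\op}$. As $S$ has no zero entry in $J$, we have $0<\theta_b\le1$.

Lemma~\ref{lem:test}, applied to $L_a$ and $R_b/\theta_b$, gives
\[
 \sum_{i\in J}\frac{|T(i)|}{\theta_{i_{r+1}}}\le m^{(d-1)/2}.
\]
Combining this with \eqref{eq:overlap} and H\"older's inequality, we find
\[
 (1-\kappa)^{d+1}m^{\frac{d(d+1)}2}
 \le\Bigl(\sum_{i\in J}g(i)\Bigr)^{d+1}
 \le\Bigl(\sum_{i\in J}\frac{|T(i)|}{\theta_{i_{r+1}}}\Bigr)^{d}\sum_{i\in J}\theta_{i_{r+1}}^d
 \le m^{\frac{d(d-1)}2+d-1}\sum_b\theta_b^d.
\]
Since $\theta_b^d\le\theta_b^2$, it follows that
\begin{equation}\label{eq:theta}
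 \sum_b\theta_b^2\ge(1-\kappa)^{d+1}m\ge m-(d+1)\kappa m\ge m-\delta^2/2.
\end{equation}

Choose unit vectors $y_b$ with $\|R_by_b\|_F=\theta_b$; for $r=d-1$ take the scalars $y_b=1$. Let $E$ be the isometry with the $m$ columns $e_b\otimes y_b$. Lemma~\ref{lem:polar}, with $M=BE$ and $K=V_1V_2^*E$, provides an isometry $W_r$ such that
\[
 \re\Tr(W_r^*BE)\ge\Tr(E^*V_2\Sigma V_2^*E)=\|RE\|_F^2=\sum_b\theta_b^2.
\]
By \eqref{eq:theta},
\[
 \|B-W_rE^*\|_F^2=2m-2\re\Tr(W_r^*BE)\le\delta^2.
\]
The entries of $W_rE^*$ are $W_r(p,a,b)\overline{y_b(u)}$, so we take $Y_r(b,u)=\overline{y_b(u)}$.
\end{proof}

\subsection{Consecutive cuts}

\begin{lemma}\label{lem:glue}
There are unitary edges $U_r$ on $J$ such that
\begin{equation}\label{eq:chain}
 \|S-U_1\odot\cdots\odot U_{d-1}\|_F\le3d\delta.
\end{equation}
The unimodular edges $H_r(a,b)=\ph U_r(a,b)$ satisfy
\begin{equation}\label{eq:edges}
 \|m^{-1/2}H_r-U_r\|_F\le3d\delta\qquad(1\le r<d).
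\end{equation}
\end{lemma}

\begin{proof}
The isometry $U_1=W_1$ is square, hence unitary. Let $2\le r<d$, and use the notation \eqref{eq:cut}. By Cauchy--Schwarz, the linear map
\[
 F\longmapsto\Bigl(\sum_uF(p,a,b,u)\overline{Y_r(b,u)}\Bigr)_{p,a,b}
\]
does not increase the Frobenius norm. It sends $W_r\odot Y_r$ to $W_r$, and it sends $W_{r-1}\odot Y_{r-1}$ to $W_{r-1}\odot G$, where $G(a,b)=\sum_uY_{r-1}(a,b,u)\overline{Y_r(b,u)}$. Lemma~\ref{lem:onecut} for the cuts $r-1$ and $r$ therefore gives
\[
 \|W_r-W_{r-1}\odot G\|_F\le2\delta.
\]
Let $\Phi$ be the isometry with the $m$ columns $W_{r-1}(\cdot,a)\otimes e_a$, so that $W_{r-1}\odot M=\Phi M$ for every matrix $M$ indexed by $J_r\times J_{r+1}$. Put $K=\Phi^*W_r$. This is a contraction, and $\Phi K$ is the orthogonal projection of $W_r$ onto the space of all matrices $\Phi M$. Lemma~\ref{lem:polar} with $M=K$ gives a unitary $U_r$ with $\re\Tr(U_r^*K)\ge\|K\|_F^2$. Then
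\begin{align*}
 \|W_r-W_{r-1}\odot U_r\|_F^2&=2m-2\re\Tr(U_r^*K)\le2\bigl(m-\|K\|_F^2\bigr)\\
 &=2\|W_r-\Phi K\|_F^2\le2\|W_r-\Phi G\|_F^2\le(3\delta)^2.
\end{align*}
The rows of $U_r$ are unit vectors, so $\|F\odot U_r\|_F=\|F\|_F$ for every array $F(i_1,\ldots,i_r)$. Induction on $r$ now gives $\|W_r-U_1\odot\cdots\odot U_r\|_F\le3(r-1)\delta$. Since $\|S-W_{d-1}\|_F\le\delta$, we obtain \eqref{eq:chain}.

For \eqref{eq:edges}, fix any cut $r$ and restrict the two arrays in \eqref{eq:chain} to $\{i\in J:i_r=a,\ i_{r+1}=b\}$. There $S$ has norm $m^{-1/2}$. The chain has norm $|U_r(a,b)|$, because the other edges have unit rows and columns. So their difference has norm at least
\[
 \bigl|m^{-1/2}-|U_r(a,b)|\bigr|=\bigl|m^{-1/2}H_r(a,b)-U_r(a,b)\bigr|
\]
on this set. Square and sum over $a$ and $b$.
\end{proof}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Scale an extremizer so that $\|T\|_q=\|T\|_{\cb}=1$. Lemma~\ref{lem:cube} with $\varepsilon=0$ gives a cube $J$ with $\langle g,\chi_J\rangle\ge1=\|g\|_F$. Hence $g=\chi_J$, that is, $T=S/m$. Lemma~\ref{lem:glue} with $\delta=0$ gives $S=U_1\odot\cdots\odot U_{d-1}$ and $U_r=m^{-1/2}H_r$. Thus the $H_r$ are Hadamard, and $T=m^{-(d+1)/2}H_1\odot\cdots\odot H_{d-1}$.

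In the other direction, let $G_r$ be Hadamard edges on a cube of side $m$. Then $m^{-(d+1)/2}G_1\odot\cdots\odot G_{d-1}$ has $m^d$ nonzero entries, all of modulus $m^{-d/q}$, so its $\ell_q$ norm is one. Its completely bounded norm is also one, by Lemma~\ref{lem:chain} with $U_r=m^{-1/2}G_r$.
\end{proof}

\section{Proof of Theorems B and C}

\begin{proof}[Proof of Theorems~\ref{thm:B} and~\ref{thm:C}]
Put $\kappa=(8d)^3\varepsilon\le1$. Take $J$ from Lemma~\ref{lem:cube}, take $U_r$ and $H_r$ from Lemma~\ref{lem:glue}, and form $P$ and $Q$. Counting entries gives $\|P\|_q=1$, and Lemma~\ref{lem:chain} gives the two norms of $Q$. Set
\[
 \tau=3d\delta\,m^{-1/2}=3d\sqrt{3d\kappa}\le120\,d^3\sqrt\varepsilon.
\]
By \eqref{eq:edges}, $\|H_r-\sqrt m\,U_r\|_F/m\le\tau\le C_d\sqrt\varepsilon$.

From $\|g\|_F\le1$ and \eqref{eq:overlap} we get $\|g-\chi_J\|_F^2\le2\kappa$. In particular,
\[
 \sum_{i\notin J}|T(i)|^q=\sum_{i\notin J}g(i)^2\le2\kappa=C_d\,\varepsilon.
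\]
Next, the definition of $S$ and the mean value theorem give, at every point of $[n]^d$,
\[
 |T-S/m|=\bigl|g^{1+1/d}-\chi_J^{1+1/d}\bigr|\le\tfrac32\,|g-\chi_J|\,(g+\chi_J)^{1/d}.
\]
Since $1/q=1/2+1/(2d)$, H\"older's inequality and \eqref{eq:chain} yield
\begin{align*}
 \|T-S/m\|_q&\le\tfrac32\,\|g-\chi_J\|_F\,\|g+\chi_J\|_F^{1/d}\le\tfrac32\sqrt{2\kappa}\;2^{1/d}\le3\sqrt\kappa,\\
 \|S/m-Q\|_q&\le|J|^{1/(2d)}\|S/m-Q\|_F=m^{-1/2}\|S-mQ\|_F\le\tau.
\end{align*}
(The first line is the usual Lipschitz bound for the Mazur map.) Finally, $Q(i)$ is a nonnegative multiple of $P(i)$ and $|P|=|S/m|$, so
\[
 |P-Q|=\bigl||S/m|-|Q|\bigr|\le|S/m-Q|
\]
pointwise, and $\|P-Q\|_q\le\tau$. Both $\|T-Q\|_q$ and $\|T-P\|_q$ are therefore at most
\[
 3\sqrt\kappa+2\tau\le\bigl(68\,d^{3/2}+240\,d^3\bigr)\sqrt\varepsilon\le C_d\sqrt\varepsilon.\qedhere
\]
\end{proof}

\section{Sharpness of the exponent}\label{sec:sharp}

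For completeness we verify that $\sqrt\varepsilon$ cannot be replaced by a higher power of $\varepsilon$ in the bounds for $\|T-P\|_q$ and $\|T-Q\|_q$. Up to a change of parameter, the example is that of \cite[Section~10]{NPT}.

\begin{proposition}
Over either field, and for each $0<t\le1/2$, there is a $d$-linear form $T_t$ on $(\K^2)^d$ with $\|T_t\|_{\cb}=1$ and $\|T_t\|_q\ge1-t^2$ whose $\ell_q$ distance from every flat unimodular path $P$ and every normalized unitary chain $Q$, as in Theorems~\ref{thm:B} and~\ref{thm:C}, is at least $t/4$.
\end{proposition}

\begin{proof}
Let $T_t=Q_\alpha$ be the form of Lemma~\ref{lem:chain} with $m=2$,
\[
 U_r=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
 \alpha=\frac1{\sqrt2}\bigl(\sqrt{1+t},\sqrt{1-t}\bigr).
\]
Its coefficients have modulus $2^{-(d+1)/2}\sqrt{1\pm t}$, the sign being determined by $i_1$. Hence $h_{d,1}=h_{d,2}=1/2$ and $1=A_d(T_t)\le\|T_t\|_{\cb}\le1$. Also,
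\[
 \|T_t\|_q^q=\tfrac12\bigl((1+t)^{q/2}+(1-t)^{q/2}\bigr)\ge(1-t^2)^{q/4},
\]
so $\|T_t\|_q\ge1-t^2$. The slice $i_1=2$ of $T_t$ has norm $\frac12\sqrt{1-t}\in[\frac14,\frac12-\frac t4]$. The same slice of $P$ or $Q$ has norm $0$ or $1/m$, where now $m\in\{1,2\}$ is the side of its cube. The Frobenius distance is thus at least $t/4$, and $\|\cdot\|_q\ge\|\cdot\|_F$.
\end{proof}

\section*{Index of notation}
\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Meaning & Defined in\\
\midrule
$\|T\|_{\cb}$ & Completely bounded norm & Definition~\ref{def:cb}\\
$q$, $\odot$ & The exponent $2d/(d+1)$; pointwise product & Section~\ref{sec:main}\\
$h_{s,j}$, $A_s$ & Slice norms and their sum & \eqref{eq:slices}\\
$(p,a,b,u)$ & A multi-index split at a cut & \eqref{eq:cut}\\
$g$, $\chi_J$ & The array $|T|^{q/2}$; normalized indicator & Section~\ref{sec:cube}\\
$\kappa$, $\delta$ & Error parameters & \eqref{eq:overlap}, \eqref{eq:S}\\
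$S$ & Normalized phases of $T$ on the cube & \eqref{eq:S}\\
$U_r$, $H_r$ & Unitary edges and their phases & Lemma~\ref{lem:glue}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
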